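\documentclass[twoside]{article}

\usepackage[margin=2cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\newcommand{\id}{\operatorname{id}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\vnten}{\mathbin{\overline{\otimes}}}
\newcommand{\proten}{\mathbin{\widehat{\otimes}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\large
\title{Two-Sided Coefficients and Preduals of Multiplier Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Daws showed that if a faithful Banach algebra with dense products is a closed essential
ideal in a dual Banach algebra, then its multiplier algebra is a dual Banach algebra for
exactly one compatible weak$^*$-topology.  We give a short proof, using only the theorems
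of Tychonoff, Alaoglu and Hahn--Banach.  The predual is taken to be the closed span of the
functionals $x\mapsto\ip{axb}{\mu}$, a family which is visibly invariant under
multiplication on either side.  The argument also covers completely bounded multipliers.
We deduce Daws's theorem on the convolution algebra of a locally compact quantum group,
and his description of the predual in terms of the dual quantum group.
\end{abstract}

\tableofcontents

\section{Introduction}

The multiplier algebras of harmonic analysis tend to be dual spaces.  For a locally
compact group $G$, the multipliers of $L^1(G)$ form the measure algebra $C_0(G)^*$, and
preduals for the bounded and the completely bounded multipliers of the Fourier algebra
$A(G)$ are constructed in \cite{DcH}.  Daws found a common explanation in
\cite[Theorems~7.1 and~7.2]{daws}: if a faithful Banach algebra $\mc A$ with dense products
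is a closed essential ideal in a dual Banach algebra $(\mc B,\mc B_*)$, then $M(\mc A)$ is
a dual Banach algebra for a unique weak$^*$-topology agreeing with that of $\mc B$ on
bounded subsets of $\mc B$.  This applies to $L^1(\G)$ for every locally compact quantum
group $\G$.

The proof in \cite{daws} realises the predual as a quotient of
$(\mc A\proten\mc B_*)\oplus_1(\mc A\proten\mc B_*)$, so that it is generated by the
one-sided coefficients $x\mapsto\ip{xa}{\mu}$ and $x\mapsto\ip{ax}{\mu}$.  Each of these
families is evidently invariant under multiplication on one side only.  One therefore
shows that $\mc A\cdot\mc B_*$ and $\mc B_*\cdot\mc A$ are linearly dense in $\mc B_*$,
checks separate continuity, compatibility and uniqueness by three calculations with bounded
nets, and finally passes from bounded nets to arbitrary ones.  Tensor products are still
used in this way in recent work, see \cite[Theorem~7.12]{AGST}, and we know of no later
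simplification of the general argument.

In Section~\ref{sec:main} we work instead with the two-sided coefficients
$x\mapsto\ip{axb}{\mu}$.  Separate continuity is then just the associative law.  Uniqueness
is almost as quick, because the two-sided coefficients formed from any competing predual
span a dense subspace of both preduals.  Tensor products, the density statements and the
net calculations all disappear.  The result is also a little stronger, as neither existence
nor uniqueness needs the ideal to be essential.  The operator space version,
\cite[Theorem~8.6]{daws}, takes one further paragraph.

Two ingredients are borrowed.  From \cite{daws} we keep the observation that dense products
force a module map $\mc A\to\mc B$ to take values in $\mc A$.  We also use the classical
compactness criterion for dual spaces, \cite{dixmier,ng,kaijser}, whose few lines of proof
are given in Section~\ref{sec:prelim}.  Criteria of this type have been applied to
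multipliers before: see \cite[Section~3]{blecher} for multipliers of operator spaces, and
\cite[Proposition~8.12]{daws}, where one is used for a second construction in the quantum
group case.  The idea of testing $x$ on both sides at once is familiar from the theory of
quasi-multipliers, \cite{mck}.

In Section~\ref{sec:lcqg} we turn to quantum groups.  Here a predual for the completely
bounded multipliers can also be built from the dual quantum group, as in \cite{KR} for Kac
algebras, \cite{HNR} for one-sided multipliers, and \cite[Section~8.2]{daws}.  We show
directly that this is the same predual.

Our algebras are complex, and $E^*$ denotes the dual of a Banach space $E$.  For operator
spaces we follow \cite{ER}.  Results from \cite{daws} are numbered as in the arXiv version;
they are quoted for comparison, and none is used in a proof.

\section{Multipliers and preduals}\label{sec:prelim}

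Let $\mc A$ be a Banach algebra which is \emph{faithful}, meaning that $c=0$ is the only
element with $\mc Ac\mc A=\{0\}$.  We say that $\mc A$ has \emph{dense products} if the
elements $ab$ span a dense subspace.  A \emph{multiplier} of $\mc A$ is a pair $x=(L,R)$ of
bounded linear maps on $\mc A$ with
\begin{equation}\label{eq:mult}
aL(b)=R(a)b, \quad L(ab)=L(a)b, \quad R(ab)=aR(b) \qquad (a,b\in\mc A).
\end{equation}
(It is classical that the first identity implies everything else, including linearity and
boundedness; see \cite{johnson} or \cite[Section~1.2]{palmer}.)  The multipliers form a
Banach algebra $M(\mc A)$, with product $(L,R)(L',R')=(LL',R'R)$ and norm
$\max(\|L\|,\|R\|)$.  It contains $\mc A$ as an ideal, perhaps not closed, with $xa=L(a)$
and $ax=R(a)$.  Applying faithfulness to the elements $xb$ and $ax$ of $\mc A$, we see that
\begin{equation}\label{eq:sep}
\mc Ax\mc A=\{0\} \quad\Longrightarrow\quad x=0 \qquad (x\in M(\mc A)).
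\end{equation}
If $\mc A$ is a closed ideal in a Banach algebra $\mc B$, then multiplication by
$c\in\mc B$ gives a multiplier $\theta(c)$.  The map $\theta:\mc B\to M(\mc A)$ is a
contractive homomorphism extending the embedding of $\mc A$.

By a \emph{predual} of a Banach space $X$ we mean a closed subspace $P\subseteq X^*$ for
which the evaluation map $X\to P^*$ is an isomorphism; it is \emph{isometric} if this map
is an isometry.  A predual and its weak$^*$-topology determine each other.  By the
Hahn--Banach theorem, a subset of $P$ which separates the points of $X$ is linearly dense
in $P$.  A predual makes a Banach algebra into a \emph{dual Banach algebra} if the product
is separately weak$^*$-continuous, that is, if the predual is a submodule of the dual
space.  In the notation $(\mc B,\mc B_*)$, the predual is understood to be isometric.

The following is a form of the theorem of Dixmier, Ng and Kaijser.

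\begin{lemma}\label{lem:compact}
Let $X$ be a Banach space, and let a compact topology be given on its closed unit ball $K$.
Let $P$ consist of those members of $X^*$ which are continuous on $K$, and suppose that
$S\subseteq P$ separates the points of $X$.  Then $P$ is an isometric predual of $X$, and
is the closed linear span of $S$.
\end{lemma}
\begin{proof}
Uniform limits of continuous functions are continuous, so $P$ is a closed subspace.  The
evaluation map $j:X\to P^*$ is an injective contraction, and is continuous from $K$ to the
weak$^*$-topology.  So $j(K)$ is weak$^*$-compact and absolutely convex.  If
$\Phi\in P^*\setminus j(K)$, then the Hahn--Banach theorem gives $f\in P$ with
$|\Phi(f)|>\sup_{x\in K}|f(x)|=\|f\|$, whence $\|\Phi\|>1$.  Thus $j(K)$ is the whole unit
ball, and $j$ is an isometric isomorphism.  Being a separating subset of a predual, $S$ is
linearly dense in it.
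\end{proof}

\section{Ideals in dual Banach algebras}\label{sec:main}

The next theorem contains \cite[Theorems~7.1 and~7.2]{daws}, where $\mc A$ is assumed to
be essential in $\mc B$, and $\theta$ injective, throughout.

\begin{theorem}\label{thm:main}
Let $\mc A$ be a faithful Banach algebra with dense products which is a closed ideal in a
dual Banach algebra $(\mc B,\mc B_*)$.  Let $Q\subseteq M(\mc A)^*$ be the closed linear
span of the functionals
\[ f_{a,b,\mu}:x\mapsto\ip{axb}{\mu} \qquad (a,b\in\mc A,\ \mu\in\mc B_*). \]
Then:
\begin{enumerate}
\item\label{main:one} $Q$ is an isometric predual, for which $M(\mc A)$ is a dual Banach
algebra and $\theta$ is weak$^*$-continuous;
\item\label{main:two} $Q$ is the only predual, isometric or not, for which $M(\mc A)$ is a
dual Banach algebra and $\theta$ is weak$^*$-continuous on bounded sets;
\item\label{main:three} if $\theta$ is injective, then a bounded net $(c_\alpha)$ in
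$\mc B$ tends weak$^*$ to $c\in\mc B$ exactly when $\theta(c_\alpha)$ tends weak$^*$ to
$\theta(c)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $a\in\mc A$, let $D_a$ be the closed ball of radius $\|a\|$ in $\mc B$, with the
weak$^*$-topology.  View the points of the compact space $\prod_{a\in\mc A}(D_a\times D_a)$
as pairs of maps $L,R:\mc A\to\mc B$.  The pairs which are linear and satisfy
\eqref{eq:mult} form a closed subset $K$, as $\mc B$ is a dual Banach algebra.  Such $L$
and $R$ are contractions which send each product $ab$ into the closed ideal $\mc A$, and so
by density they send $\mc A$ into $\mc A$.  Hence $K$ is precisely the closed unit ball of
$M(\mc A)$.  It now carries a compact topology for which the maps $x\mapsto xa$ and
$x\mapsto ax$, and therefore also $x\mapsto axb$, are continuous into $\mc B$ with its
weak$^*$-topology.

The $f_{a,b,\mu}$ are thus continuous on $K$, and they separate points by \eqref{eq:sep}.
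By Lemma~\ref{lem:compact}, $Q$ is an isometric predual.  For $x,y\in M(\mc A)$ and
$c\in\mc B$,
\[ f_{a,b,\mu}(yx)=f_{ay,b,\mu}(x), \qquad f_{a,b,\mu}(xy)=f_{a,yb,\mu}(x), \qquad
f_{a,b,\mu}(\theta(c))=\ip{acb}{\mu}. \]
The first two identities show that $Q$ is a submodule, and the third that
$\theta^*(Q)\subseteq\mc B_*$.  This proves (\ref{main:one}).

Let $P$ be a predual as in (\ref{main:two}), and let $S$ be the set of functionals
\[ x\mapsto f\big(\theta(axb)\big)=f\big(\theta(a)\,x\,\theta(b)\big)
\qquad (a,b\in\mc A,\ f\in P). \]
These separate points, by \eqref{eq:sep} and because $\theta$ is injective on $\mc A$.  The
first expression shows that they are continuous on $K$, so their closed linear span is $Q$,
by Lemma~\ref{lem:compact}.  The second shows that they lie in the predual $P$, so their
closed linear span is $P$.  Hence $P=Q$.

For (\ref{main:three}), on each closed ball of $\mc B$ the map $\theta$ is a continuous
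injection of a compact space into a Hausdorff space, and so is a homeomorphism onto its
image.
\end{proof}

Notice that the lemma also tells us how to recognise $Q$: it contains every bounded
functional which is continuous on $K$, and any separating family of such functionals is
linearly dense in it.  For instance, we may take the one-sided coefficients used in
\cite{daws}.

Dense products served only to show that $L$ and $R$ take values in $\mc A$.  The hypothesis
is therefore unnecessary when $\mc A=\mc B$, which gives \cite[Theorem~7.7]{daws}.  In
general it cannot be dropped.

\begin{example}
Let $\mc D$ be the algebra of bounded sequences $g=(g_n)$ in the Hardy algebra $H^\infty$
of the disc, and let $\mc C$ be the closed subalgebra of those $g$ for which $(g_n(0))$
converges.  With $z$ the coordinate function, put $\mc B=z\mc D$ and $\mc A=z\mc C$.  Then
$\mc B$ is a weak$^*$-closed subalgebra of $L^\infty(\mathbb T\times\mathbb N)$, and
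$\mc A$ is a closed ideal in $\mc B$, as it contains $z^2\mc D$.  Multiplication by
$z\in\mc A$ is isometric, so $\mc A$ is faithful and $\theta$ is injective.  If
$(L,R)\in M(\mc A)$, then $L(z)=zg$ for some $g\in\mc C$, and \eqref{eq:mult} shows that
$L$ and $R$ are both multiplication by $g$.  So $M(\mc A)=\mc C$, and
$g\mapsto(g_n(0))$ projects this onto the space $c$ of convergent sequences.  A
complemented subspace of a dual space is complemented in its bidual, while $c$ is not,
\cite{phillips}.  Thus $M(\mc A)$ has no predual at all.
\end{example}

\subsection{For completely contractive Banach algebras}

Suppose that $\mc A$ is a faithful completely contractive Banach algebra (CCBA).  The
multipliers with $L$ and $R$ completely bounded form a CCBA $M_{cb}(\mc A)$, with matrix
norms inherited from $\mc{CB}(\mc A)\oplus_\infty\mc{CB}(\mc A)$.  A \emph{dual CCBA} is a
CCBA which is completely isometric to the dual of an operator space, with separately
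weak$^*$-continuous product.

\begin{theorem}\label{thm:cb}
In Theorem~\ref{thm:main}, suppose that $(\mc B,\mc B_*)$ is a dual CCBA, and give $\mc A$
the matrix norms of $\mc B$.  Then (\ref{main:one})--(\ref{main:three}) hold with
$M_{cb}(\mc A)$ in place of $M(\mc A)$.  Furthermore, $M_{cb}(\mc A)=Q^*$ completely
isometrically for exactly one operator space structure on $Q$, namely that inherited from
$M_{cb}(\mc A)^*$.
\end{theorem}
\begin{proof}
By the definition of the matrix norms on $\mc{CB}(\mc A)$ and on $\mc B=(\mc B_*)^*$, a
square matrix of multipliers has
\begin{equation}\label{eq:cbnorm}
\|[x_{ij}]\|_{cb}=\sup\,\max\Big( \big\|[\ip{x_{ij}a_{kl}}{\mu_{pq}}]\big\|,\
\big\|[\ip{a_{kl}x_{ij}}{\mu_{pq}}]\big\| \Big).
\end{equation}
Here $[a_{kl}]$ and $[\mu_{pq}]$ run over the square matrices of norm at most one over
$\mc A$ and $\mc B_*$, and the scalar matrices have rows indexed by $(i,k,p)$ and columns
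by $(j,l,q)$.  Applied to a single multiplier, this shows that the closed unit ball
$K_{cb}$ of $M_{cb}(\mc A)$ is closed in $K$, and so is compact.  As $\theta$ maps $\mc B$
contractively into $M_{cb}(\mc A)$, the last three paragraphs of the previous proof apply
with $K_{cb}$ in place of $K$.

Evaluation $M_{cb}(\mc A)\to Q^*$ is automatically a complete contraction.  The functionals
$x\mapsto\ip{xa_{kl}}{\mu_{pq}}$ and $x\mapsto\ip{a_{kl}x}{\mu_{pq}}$ are continuous on
$K_{cb}$, so they form matrices over $Q$.  By \eqref{eq:cbnorm}, these matrices have norm
at most one, and together they norm every matrix over $M_{cb}(\mc A)$.  So evaluation is a
complete isometry.  No other matrix norms on $Q$ will do, as an operator space embeds
completely isometrically in its bidual.
\end{proof}

\section{Application to quantum groups}\label{sec:lcqg}

Let $\G$ be a locally compact quantum group, \cite{KV,KV2}.  Its coproduct is an injective
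normal $*$-homomorphism $\Delta:L^\infty(\G)\to L^\infty(\G)\vnten L^\infty(\G)$, which
restricts to a coproduct on the weak$^*$-dense C$^*$-subalgebra $C_0(\G)$.  Both
$L^1(\G)=L^\infty(\G)_*$ and $M(\G)=C_0(\G)^*$ are CCBAs for the product
$\mu\nu=(\mu\otimes\nu)\Delta$, and by Kaplansky's density theorem, restriction embeds the
first completely isometrically in the second.  We need the same two facts from the general
theory as are used in \cite{daws}:
\begin{itemize}
\item $L^1(\G)$ is a two-sided ideal in $M(\G)$, see \cite[pages~913--914]{KV};
\item the elements $\Delta(u)(1\otimes v)$, for $u,v\in C_0(\G)$, span a dense subspace of
the minimal tensor product $C_0(\G)\otimes C_0(\G)$, as do the elements
$\Delta(u)(v\otimes1)$, see \cite[Corollary~6.11]{KV}.
\end{itemize}

\begin{theorem}\label{thm:lcqg}
For every locally compact quantum group $\G$, the algebra $M(L^1(\G))$ is a dual Banach
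algebra, with an isometric predual, and $M_{cb}(L^1(\G))$ is a dual CCBA.  In each case
there is exactly one such weak$^*$-topology for which the natural map from $M(\G)$ is, on
every bounded set, a weak$^*$-homeomorphism onto its image.
\end{theorem}
\begin{proof}
We apply Theorems~\ref{thm:main} and~\ref{thm:cb} to $\mc A=L^1(\G)$ and $\mc B=M(\G)$.
If $y\in L^\infty(\G)$ annihilates all products, then $\Delta(y)=0$ and so $y=0$.  Thus
$L^1(\G)$ has dense products.  Writing $\nu_v=\nu(\,\cdot\,v)$, we have
\[ \ip{\mu\nu_v}{u}=\ip{\mu\otimes\nu}{\Delta(u)(1\otimes v)}
\qquad (\mu,\nu\in M(\G),\ u,v\in C_0(\G)). \]
The right-hand side is weak$^*$-continuous in $\mu$, and the functionals $\nu_v$ are norm
dense in $M(\G)$, as for any C$^*$-algebra.  So the product of $M(\G)$ is
weak$^*$-continuous in the first variable, and by symmetry in the second.

Suppose that $\mu L^1(\G)=\{0\}$, and take a non-zero $\nu\in L^1(\G)$.  Each $\nu_v$ is in
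$L^1(\G)$, so the same identity gives $\mu\otimes\nu=0$, whence $\mu=0$.  Symmetrically,
$L^1(\G)\mu=\{0\}$ forces $\mu=0$.  Hence $L^1(\G)$ is faithful and $\theta$ is injective.
\end{proof}

\begin{example}
Take $L^1(\G)=A(G)$, so that $M(\G)=C^*_r(G)^*$ and multipliers are bounded continuous
functions on $G$.  Given $g\in C_c(G)\subseteq C^*_r(G)$, choose $a\in A(G)$ equal to $1$
on the support of $g$, see \cite[Lemma~3.2]{eymard}.  Then
$x\mapsto\int_G x(s)g(s)\,ds=\ip{xa}{g}$ is continuous on $K$.  These functionals separate
points, so they are dense in $Q$.  Thus $Q$ is the completion of $L^1(G)$ constructed in
\cite{DcH}, both for $M(A(G))$ and for $M_{cb}(A(G))$.  Preduals of $M_{cb}(A(G))$ are
also identified by a comparison on bounded sets in \cite{FRS}.
\end{example}

\subsection{Using the dual quantum group}

Let $W\in L^\infty(\G)\vnten L^\infty(\hat\G)$ be the multiplicative unitary, and let
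$H=L^2(\G)$.  We recall from \cite{KV,KV2} that $\lambda(\omega)=(\omega\otimes\id)(W)$
defines an injective homomorphism of $L^1(\G)$ onto a dense subalgebra of $C_0(\hat\G)$,
that this algebra acts non-degenerately on $H$, and that $(\id\otimes\rho)(W)\in C_0(\G)$
for each normal functional $\rho$ on $\mc B(H)$.

The following recovers \cite[Theorems~8.9 and~8.13]{daws}.  The formula for $\Lambda$
comes from the proof of the former; by taking it as the definition we avoid unbounded
operators.

\begin{theorem}
There is an injective, completely contractive homomorphism
$\Lambda:M_{cb}(L^1(\G))\to M(C_0(\hat\G))\subseteq L^\infty(\hat\G)$, determined by
\[ \Lambda(x)\lambda(\omega)=\lambda(x\omega), \quad
\lambda(\omega)\Lambda(x)=\lambda(\omega x) \qquad (\omega\in L^1(\G)). \]
The predual of $M_{cb}(L^1(\G))$ given by Theorem~\ref{thm:lcqg} is the closure of
$\{\rho\circ\Lambda:\rho\in L^1(\hat\G)\}$.
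\end{theorem}
\begin{proof}
Fix a state $\omega_0\in L^1(\G)$.  For $x=(L,R)$, put $U=(R^*\otimes\id)(W)$ and
$\Lambda(x)=(\omega_0\otimes\id)(W^*U)$.  This defines a complete contraction into
$L^\infty(\hat\G)$.  For $\sigma\in L^1(\G)$ we have
\[ U(1\otimes\lambda(\sigma))=W(1\otimes\lambda(x\sigma)), \]
because every slice map $\omega\otimes\id$ sends both sides to $\lambda(\omega x\sigma)$.
Multiplying by $W^*$ and slicing by $\omega_0$ gives
$\Lambda(x)\lambda(\sigma)=\lambda(x\sigma)$.  By non-degeneracy, this identity determines
$\Lambda(x)$, makes $\Lambda$ multiplicative, and implies that
$\lambda(\omega)\Lambda(x)=\lambda(\omega x)$.  So $\Lambda(x)$ multiplies $C_0(\hat\G)$
into itself, and $\Lambda$ is injective because $\lambda$ is.

For $\xi,\eta\in H$, with vector functional $\omega_{\xi,\eta}$, the function
\[ x\mapsto\big(\Lambda(x)\lambda(\sigma)\xi\,\big|\,\eta\big)
=\ip{x\sigma}{(\id\otimes\omega_{\xi,\eta})(W)} \]
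is continuous on $K_{cb}$.  As the vectors $\lambda(\sigma)\xi$ are linearly dense in $H$,
and $\Lambda(K_{cb})$ is bounded, $\rho\circ\Lambda$ is continuous on $K_{cb}$ for every
$\rho\in L^1(\hat\G)$.  These functionals form a subspace which separates points, and so
Lemma~\ref{lem:compact} completes the proof.
\end{proof}

\end{document}
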